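\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}_2(\Z)}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{A short proof of the bounds on the period of a continued fraction
after a M\"obius transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Řada and Starosta bounded the factor by which an integer M\"obius
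transformation can change the period of the continued fraction of a quadratic
irrational number. We give a short elementary proof of their theorem. It counts
the convergents of the transformed number by means of Farey triangles and never
computes its partial quotients.
\end{abstract}

\section{Introduction}

By Lagrange's theorem, the continued fraction of a quadratic irrational number
$x$ is eventually periodic. We write $\per(x)$ for the length of its shortest
period. A nonsingular integer matrix $N=\mat abcd$ acts on $\R\cup\{\infty\}$ by
the \emph{M\"obius transformation}
\[
h_N(x)=\frac{ax+b}{cx+d},
\]
which sends quadratic irrational numbers to quadratic irrational numbers. The
question is how much $\per(h_N(x))$ may differ from $\per(x)$.

For integers $j\ge t\ge1$, let $\xi(j,t)$ be the number of divisions made by the
Euclidean algorithm on the pair $(j,t)$, including the one with remainder $0$.
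For instance, $\xi(t,t)=1$ and $\xi(5,3)=3$. We give a new proof of the following
theorem.

\begin{theorem}[Řada and Starosta \cite{RS}]\label{thm:main}
For every quadratic irrational number $x$ and every integer matrix $N$ with
$|\det N|=n\ge 1$,
\[
\frac{1}{S_n}\per(x)\le\per(h_N(x))\le S_n\per(x),
\qquad
S_n=\sum_{t\mid n}\ \sum_{\substack{j=t\\ j\notin J_t}}^{2t-1}
\left(2\left\lfloor\frac{\xi(j,t)}{2}\right\rfloor+1\right).
\]
Here $t$ runs through the positive divisors of $n$. The set $J_t$ is empty if
$\gcd(t,n/t)=1$, and otherwise it consists of the multiples of $\gcd(t,n/t)$.
\end{theorem}

\begin{example}\label{ex:two}
We have $S_2=1+1+3=5$. The number $x=\frac{3+\sqrt{13}}2=[\overline{3}]$ has
period $1$ and $2x=[\overline{6,1,1,1,1}]$ has period $5$, so the upper bound is
attained.
\end{example}

The proof in \cite{RS} uses the transducers of Raney \cite{Raney}. Most of it is
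a case analysis of what happens to a closed walk in a transducer when the partial
quotients of the input are enlarged.

The closest earlier work concerns $x\mapsto nx$, to which the case of a matrix
with coprime entries reduces by the Smith normal form. Cohen \cite{Cohen} bounded
$\per(nx)/\per(x)$, and Cusick \cite{Cusick} gave simpler proofs of Cohen's
results; see also Paysant-Le Roux \cite{PLR} for M\"obius transformations. As we
recall them (we have not had the full texts at hand), the proofs of Cohen and
Cusick follow an algorithm of Ch\^atelet and Mend\`es France \cite{MF} which
produces the expansion of $nx$, and they also lead to a sum of lengths of
continued fractions. We therefore claim novelty only for the proof, and not for
any of the bounds below.

Our proof needs no algorithm for the expansion of $h_N(x)$. The images of the
convergents of $x$ cut a punctured neighbourhood of $h_N(x)$ into intervals, and
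one observation on Farey triangles, Lemma~\ref{le:corners}, bounds the number of
convergents of $h_N(x)$ in each of them. It applies equally to small and large
partial quotients, and the parity of the period plays no role. The final
summation uses the fact that a shortest cycle cannot repeat a state at the same
place of the period; this idea is also in \cite{RS}. The description of
convergents by Farey triangles is classical, see Series \cite{Series}, and
Blackman \cite{Blackman} has applied it to multiplication by an integer.

Section~\ref{sec:prelim} collects the textbook facts that we need.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:bound}, and
Section~\ref{sec:remarks} comments on the constant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergents}

The complete quotients $x_k$ and partial quotients $a_k$ of a real number $x$ are
given by $x_0=x$, $a_k=\lfloor x_k\rfloor$ and $x_{k+1}=1/(x_k-a_k)$. The process
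stops if $x_k$ is an integer. The convergents $p_k/q_k$ are given by
\[
M_k(x)=\mat{a_0}110\cdots\mat{a_k}110=\mat{p_k}{p_{k-1}}{q_k}{q_{k-1}}\in\GL .
\]
In inequalities, $\infty=1/0$ is regarded as larger than every real number. For
irrational $x$, the even convergents increase to $x$, the odd ones decrease to
$x$, and $p_k-q_kx\to0$. The map $h_{M_k(x)}$ is strictly monotone on
$[0,\infty]$, and it sends
\begin{equation}\label{eq:values}
0\mapsto\frac{p_{k-1}}{q_{k-1}},\qquad
a_{k+1}\mapsto\frac{p_{k+1}}{q_{k+1}},\qquad
x_{k+1}\mapsto x,\qquad
\infty\mapsto\frac{p_k}{q_k}.
\end{equation}

For a rational number $\beta$, let $r(\beta)$ be the number of its convergents
that are smaller than $\beta$. These are the convergents of even index other than
$\beta$ itself. Since $j/t$ has $\xi(j,t)$ convergents,
\begin{equation}\label{eq:r}
r(\beta+1)=r(\beta)\qquad\text{and}\qquad
r(j/t)=\left\lfloor\frac{\xi(j,t)}2\right\rfloor\quad\text{for } j\ge t\ge1 .
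\end{equation}

We recognise convergents by a standard criterion.

\begin{lemma}[{\cite[Theorem 172]{HW}}]\label{le:criterion}
Let $P=\mat p{p'}q{q'}\in\GL$ with $q>q'>0$, let $z>1$ be real, and let
$x=h_P(z)$. Then $P=M_k(x)$ and $z=x_{k+1}$ for some $k$.
\end{lemma}

\begin{proof}
Of the two finite expansions $p/q=[c_0,\dots,c_k]$, take the one with
$(-1)^{k+1}=\det P$. As $q\ge2$, we have $k\ge1$. The matrices $P$ and
$\mat{c_0}110\cdots\mat{c_k}110$ have the same first column and determinant, so
their second columns differ by an integer multiple of the first. Both lower right
entries lie in $(0,q]$, so the matrices are equal. Thus $x=[c_0,\dots,c_k,z]$
with $z>1$, which gives the claim.
\end{proof}

The next lemma turns the period into a number of convergents. Its proof is the
usual argument for Serret's theorem on equivalent numbers
\cite[Theorem 175]{HW}.

\begin{lemma}\label{le:shift}
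Let $y$ be an irrational number with convergents $v_i=p_i/q_i$. Suppose that
$(y,1)^T$ is an eigenvector of $B\in\GL$ with an eigenvalue $\lambda>1$. Then the
expansion of $y$ is eventually periodic, and there is $m\ge\per(y)$ such that
$h_B(v_i)=v_{i+m}$ for all large $i$.
\end{lemma}

\begin{proof}
Since $p_i=q_iy+o(1)$, the bottom row $(Q,Q')$ of $BM_i(y)$ equals
$\lambda(q_i,q_{i-1})+o(1)$. Fix $i$ so large that $Q>Q'>0$ and $Q>q_i$. We have
$h_{BM_i(y)}(y_{i+1})=h_B(y)=y$, so Lemma~\ref{le:criterion} gives an integer $m$
with
\[
BM_i(y)=M_{i+m}(y)\qquad\text{and}\qquad y_{i+1}=y_{i+m+1}.
\]
Here $m>0$ because $q_{i+m}=Q>q_i$. By the second equality, $m$ is a period of
the partial quotients from the index $i+1$ on. Hence the first equality persists
for all larger $i$.
\end{proof}

\subsection{Farey triangles}

A \emph{Farey triangle} is a set $\{h_G(0),h_G(1),h_G(\infty)\}$ with $G\in\GL$,
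and its elements are its \emph{vertices}. Clearly, $\GL$ permutes the Farey
triangles. Any two vertices $p/q<p'/q'$, written in lowest terms with nonnegative
denominators, satisfy $p'q-pq'=1$. Every reduced fraction $a/b$ strictly between
them satisfies
\begin{equation}\label{eq:mediant}
(a,b)=\mu(p,q)+\nu(p',q')\qquad\text{with}\quad
\mu=p'b-q'a\ge1,\quad \nu=qa-pb\ge1 .
\end{equation}
If $p/q$ and $p'/q'$ are the smallest and the largest vertex, then the middle
vertex is given by $\mu=\nu=1$.

\begin{lemma}\label{le:farey}
\leavevmode
\begin{enumerate}[(a)]
\item Every convergent $v$ of an irrational number $y$ is a vertex of a Farey
triangle whose other two vertices lie on the opposite side of $y$.
\item If $\{v,v',v''\}$ is a Farey triangle and $v<\beta<v'<v''\le\infty$, then
$v$ is a convergent of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v$ has index $i$, apply the monotone map $h_{M_i(y)}$ to
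$0<1<y_{i+1}<\infty$.

(b) Let $v=p/q$ and $v''=p'/q'$. If $q=1$, then $v<\beta<v'\le v+1$, so
$v=\lfloor\beta\rfloor$. Let $q\ge2$. As $v'=\frac{p+p'}{q+q'}$, we have
$\beta=\frac{pz+p'}{qz+q'}$ with $z>1$. Put $e=\lfloor q'/q\rfloor\ge0$, subtract
$e(p,q)$ from $(p',q')$ and add $e$ to $z$. This does not change $\beta$, and now
$q>q'>0$ because $\gcd(q,q')=1$. Lemma~\ref{le:criterion} applies.
\end{proof}

\subsection{Hermite forms}

An integer matrix is \emph{primitive} if the greatest common divisor of its
entries is $1$. Let
\[
\Hn=\left\{\mat sj0t\colon\ s,j,t\in\Z,\ \ s,t\ge1,\ \ st=n,\ \ t\le j<2t,\ \
\gcd(s,j,t)=1\right\}.
\]
If $P$ is primitive and $|\det P|=n$, then integer row operations give $G\in\GL$
with $GP\in\Hn$. The matrix $GP$ is the \emph{Hermite form} of $P$. The entries
of a matrix $H\in\Hn$ are always denoted by $s,j,t$ as above.

\section{Derivation of the bound \texorpdfstring{$S_n$}{Sn}}\label{sec:bound}

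\subsection{Convergents in an interval}

The following notion is modelled on the vertices of Klein's polygons. Unlike the
notion of a convergent, it is respected by $\GL$.

\begin{definition}
A \emph{corner} of a compact interval $I\subset\R$ is an interior point of $I$
which is a vertex of a Farey triangle whose other two vertices lie outside $I$.
\end{definition}

\begin{lemma}\label{le:corners}
An interval $[\alpha,\beta]$ with rational endpoints $\alpha<\beta$ has at most
$r(-\alpha)+r(\beta)$ corners.
\end{lemma}

\begin{proof}
Let $v$ be a corner and let $v'<v''$ be the other two vertices of its triangle.
There are three possibilities.
\begin{enumerate}[(i)]
\item Both lie in $(\beta,\infty]$. By Lemma~\ref{le:farey}(b), $v$ is one of the
$r(\beta)$ convergents of $\beta$ below $\beta$.
\item Both lie in $(-\infty,\alpha)\cup\{\infty\}$. By symmetry, $-v$ is one of
the $r(-\alpha)$ convergents of $-\alpha$ below $-\alpha$.
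\item We have $v'<\alpha<v<\beta<v''<\infty$. By \eqref{eq:mediant}, the
denominator of $v$ is at least $2$, and it is smaller than that of any other
fraction in $[\alpha,\beta]$.
\end{enumerate}
Thus at most one corner is of type (iii). If there is one, then $[\alpha,\beta]$
contains no integer. The convergent $\lfloor\beta\rfloor<\beta$ is then not a
corner, so at most $r(\beta)-1$ corners are of type (i).
\end{proof}

\begin{example}
The interval $[\frac12,\frac72]$ has the corners $1$ and $3$, with the triangles
$\{0,1,\infty\}$ and $\{3,4,\infty\}$. There are no others, since
$r(-\frac12)+r(\frac72)=2$.
\end{example}

For $H\in\Hn$ and an integer $a\ge1$, we set
\[
w_a(H)=1+r\left(-\frac jt\right)+r\left(\frac{j+as}t\right).
\]

\begin{corollary}\label{co:interval}
Let $P$ have the Hermite form $H$, let $a\ge1$ be an integer and let $y$ be
irrational. If $h_P([0,a])$ contains neither $y$ nor $\infty$, then $h_P([0,a))$
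contains at most $w_a(H)$ convergents of $y$.
\end{corollary}

\begin{proof}
The set $I=h_P([0,a])$ is a compact interval lying on one side of $y$. By
Lemma~\ref{le:farey}(a), each convergent of $y$ in its interior is a corner of
$I$. Let $GP=H$ with $G\in\GL$. The map $h_G$ is a homeomorphism of
$\R\cup\{\infty\}$ which permutes the Farey triangles. Hence it sends the corners
of $I$ to corners of
\[
h_G(I)=h_H([0,a])=\left[\frac jt,\frac{j+as}t\right].
\]
Apply Lemma~\ref{le:corners}, and add $1$ for the endpoint $h_P(0)$.
\end{proof}

\subsection{The sum over Hermite forms}

The constant that comes out of our argument is
\[
F_n=\sum_{H\in\Hn}\bigl(2r(j/t)+1\bigr).
\]

\begin{lemma}\label{le:sum}
\leavevmode
\begin{enumerate}[(a)]
\item For every integer $a\ge1$, we have $\sum_{H\in\Hn}w_a(H)=F_n$.
\item If $n'$ is a positive divisor of $n$, then $F_{n'}\le F_n\le S_n$.
\end{enumerate}
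\end{lemma}

\begin{proof}
(a) Fix $s$ and $t$. Each of the maps $j\mapsto-j$ and $j\mapsto j+as$ permutes
the residues $j$ modulo $t$ with $\gcd(s,j,t)=1$. By \eqref{eq:r}, the number
$r(j/t)$ depends only on this residue.

(b) The condition $\gcd(n/t,j,t)=1$ implies $j\notin J_t$, so $F_n\le S_n$ by
\eqref{eq:r}. Next, let $u/b\in[1,2)$ be a reduced fraction. The matrices in
$\Hn$ with $j/t=u/b$ are given by $j=eu$ and $t=eb$, where $se=n/b$ and
$\gcd(s,e)=1$. There are none if $b\nmid n$. Otherwise there are
$2^{\omega(n/b)}$ of them, where $\omega$ counts distinct prime factors. Thus
each fraction occurs in the sum $F_n$ at least as often as in $F_{n'}$.
\end{proof}

\subsection{The period and the proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:primitive}
If $x$ is a quadratic irrational number and $N$ is primitive with $|\det N|=n\ge1$,
then
\[
\per(h_N(x))\le F_n\per(x).
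\]
\end{theorem}

\begin{proof}
Put $y=h_N(x)$ and $\ell=\per(x)$. After replacing $x$ by a complete quotient
$x_{k+1}$ and $N$ by $NM_k(x)$, we may assume that
$x=[\overline{a_0,\dots,a_{\ell-1}}]>1$. Write $M_k=M_k(x)$ and $A=M_{\ell-1}$.
Then $AM_k=M_{k+\ell}$, and $(x,1)^T$ is an eigenvector of $A$ with the
eigenvalue $\lambda=q_{\ell-1}x+q_{\ell-2}>1$.

\medskip\noindent\emph{The cycle.}
Let $H_k$ be the Hermite form of $NM_k$. If $H_{k+i\ell}=H_k$, then
\[
NA^iN^{-1}=(NM_{k+i\ell})(NM_k)^{-1}\in\GL .
\]
As $\Hn$ is finite, this happens for some $k$ and some $i\ge1$. Let $d\ge1$ be
the least integer such that $B=NA^dN^{-1}\in\GL$. Then, for every $k$, the
matrices $H_k,H_{k+\ell},\dots,H_{k+(d-1)\ell}$ are distinct, while
$a_{k+1}=a_{k+\ell+1}=\cdots$. Applying Lemma~\ref{le:sum}(a) to each class of
indices modulo $\ell$, we obtain
\begin{equation}\label{eq:window}
\sum_{k=K}^{K+d\ell-1}w_{a_{k+1}}(H_k)\le\ell F_n\qquad\text{for every }K\ge0 .
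\end{equation}

\medskip\noindent\emph{The intervals.}
For $k\ge1$, let $I_k=h_{NM_k}([0,a_{k+1}))$. Since $BNM_k=NM_{k+d\ell}$, we have
\begin{equation}\label{eq:move}
h_B(I_k)=I_{k+d\ell}.
\end{equation}
By \eqref{eq:values}, $I_k$ is the image under $h_N$ of the interval from
$p_{k-1}/q_{k-1}$ (included) to $p_{k+1}/q_{k+1}$ (excluded). The even and the
odd convergents approach $x$ monotonically from opposite sides, and $h_N$ is a
homeomorphism. Hence there is $k_0$ such that the sets $I_k$ with $k\ge k_0$
cover a punctured neighbourhood of $y$, and their closures contain neither $y$
nor $\infty$. By Corollary~\ref{co:interval} and \eqref{eq:window}, for every
$K\ge k_0$ the set
\[
W_K=I_K\cup I_{K+1}\cup\dots\cup I_{K+d\ell-1}
\]
contains at most $\ell F_n$ convergents of $y$.

\medskip\noindent\emph{The count.}
The vector $(y,1)^T$ is proportional to $N(x,1)^T$, so it is an eigenvector of
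$B$ with the eigenvalue $\lambda^d>1$. By Lemma~\ref{le:shift}, there is
$m\ge\per(y)$ such that the convergents $v_i$ of $y$ satisfy $h_B(v_i)=v_{i+m}$
for all $i$ from some $i_0$ on. Take $i\ge i_0$ so large that
$v_i,\dots,v_{i+m-1}$ lie in $\bigcup_{k\ge k_0}I_k$, and then $K$ so large that
they lie in $I_{k_0}\cup\dots\cup I_K$. By \eqref{eq:move}, each of them is sent
into $W_K$ by some nonnegative power of $h_B$. The images are convergents of $y$
whose indices are distinct modulo $m$. Therefore
\[
\per(y)\le m\le\ell F_n . \qedhere
\]
\end{proof}

\begin{example}
In Example~\ref{ex:two}, we have $N=\mat2001$, $\ell=1$ and $d=3$. The matrices
$H_1,H_2,H_3$ are
\[
\mat1302,\qquad\mat2101,\qquad\mat1202,
\]
and $w_3$ takes the values $2,1,2$ on them. These values are attained:
$I_1=[6,\frac{33}5)$ contains the convergents $6$ and $\frac{13}2$ of $y$,
$I_2=(\frac{218}{33},\frac{20}3]$ contains $\frac{20}3$, and
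$I_3=[\frac{33}5,\frac{720}{109})$ contains $\frac{33}5$ and $\frac{251}{38}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N=gN'$ with $g\ge1$ and $N'$ primitive. Then $h_{N'}=h_N$, and
$n'=|\det N'|$ divides $n$. Theorem~\ref{thm:primitive} and Lemma~\ref{le:sum}(b)
give
\[
\per(h_N(x))\le F_{n'}\per(x)\le S_n\per(x).
\]
The adjugate of $N$ is an integer matrix with the same determinant, and its
M\"obius transformation sends $h_N(x)$ to $x$. The upper bound for this matrix
reads $\per(x)\le S_n\per(h_N(x))$, which is the lower bound.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof gives both inequalities of Theorem~\ref{thm:main} with $F_n$ in place
of $S_n$. The two sums differ only in their ranges: $S_n$ also admits those $j$
which have a common factor with $\gcd(t,n/t)$ without being its multiples. So
$F_n<S_n$ exactly when $\gcd(t,n/t)$ is composite for some $t\mid n$, that is,
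when $n$ is divisible by the square of a composite number.

For $n=81$, the additional pairs are $(j,t)=(12,9)$ and $(15,9)$, and each
contributes $3$. The table of experiments in \cite{RS} lists $S_{81}=538$, so
$F_{81}=532$. This is exactly the ratio of periods which the same table reports
for $x=[\overline{4232}]$. We do not claim that $F_n$ is optimal for every $n$.

\end{document}
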